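\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ein}{\operatorname{Ein}}

\title{An Asymptotic Formula for the Error Term for Sets of Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(s_1(n)\) count the distinct remainders \(n\bmod k\) with
\(1\leq k\leq n/2\), and let \(\Xi n\) be its main term. Baraskar, Gokhale,
Jain and Kie\.zun showed that \(s_1(n)-\Xi n\) is
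\(O(n\exp\{-\alpha\sqrt{\log n\log\log n}\})\) for \(\alpha<\sqrt2\) but not
for \(\alpha>\sqrt2\), and left the endpoint open. We determine the error term
asymptotically:
\[
  s_1(n)-\Xi n=-A(n)\bigl(\cos\theta(n)+o(1)\bigr),
\]
with an explicit amplitude \(A(n)\) and an explicit phase \(\theta(n)\). This
gives the exact maximal order in both signs and an arcsine law, and it shows
that the bound with \(\alpha=\sqrt2\) holds, even with \(o\) in place of \(O\).
The formula uses the recently proved zero-free half-plane for the Riemann zeta
function. The endpoint bound needs only the Vinogradov--Korobov region.
\end{abstract}

\section{Introduction}

For a positive integer \(n\), write
\[
  S_1(n):=\{n\bmod k:1\leq k\leq\lfloor n/2\rfloor\},\qquad s_1(n):=|S_1(n)|.
\]
The letters \(p\) and \(q\) always denote primes. Put
\[
  V(p):=\prod_{q<p}\Bigl(1-\frac1q\Bigr),\qquad
  \Xi:=\sum_p\frac{V(p)}{p(p+1)},\qquad E(n):=s_1(n)-\Xi n.
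\]
Baraskar and Vukusic~\cite{BV} proved that \(E(n)\ll n/(\log n\log\log n)\) and
asked for a better estimate. In terms of
\[
  R_\alpha(n):=n\exp\{-\alpha\sqrt{\log n\log\log n}\},
\]
Baraskar, Gokhale, Jain and Kie\.zun~\cite[Theorems~1.1 and~1.2]{BGJK} then
showed that \(E(n)\ll R_\alpha(n)\) for \(\alpha<\sqrt2\), while
\(E(n)/R_\alpha(n)\) is unbounded above and below for \(\alpha>\sqrt2\). They
asked what happens at \(\alpha=\sqrt2\). These are the best earlier results that
we know of. They locate the extreme values of \(E(n)\) up to a factor
\(\exp\{o(\sqrt{\log n\log\log n})\}\), and they do not say where those values
occur. Our main result is an asymptotic formula for \(E(n)\).

Let \(E_1(s):=\e^{-s}\int_0^\infty\e^{-x}(x+s)^{-1}\dd x\), for
\(s\notin(-\infty,0]\), be the exponential integral. Logarithms and powers take
their principal values. For \(T\geq\e^2\), the equation
\begin{equation}\label{eq:xi}
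  \xi=\tfrac12\Log(T\xi)+i\pi
\end{equation}
has a unique solution \(\xi=\xi(T)\) with \(\Re\xi\geq1\), because its
right-hand side is a contraction of that half-plane into itself. Define
\begin{gather*}
  \lambda(T):=2\sqrt{T\xi}-E_1(-\xi)+\frac12\Log\Bigl(1-\frac1{2\xi}\Bigr),\\
  A(n):=n\sqrt{\frac2{\log n}}\,\e^{-\Re\lambda(\log n)},\qquad
  \theta(n):=\Im\lambda(\log n).
\end{gather*}

\begin{theorem}\label{thm:main}
For all sufficiently large \(n\),
\[
  s_1(n)=\Xi n-A(n)\left(\cos\theta(n)
  +O\left(\sqrt{\frac{\log\log n}{\log n}}\right)\right).
\]
\end{theorem}

Lemma~\ref{lem:saddle} below shows that
\begin{gather}
  A(n)=n\exp\Bigl\{-\sqrt{2\log n\,
  \bigl(\log\log n+\log\log\log n-2-\log2+o(1)\bigr)}\Bigr\},\label{eq:A-size}\\
  \theta(n)\sim\pi\sqrt{\frac{2\log n}{\log\log n}}.\label{eq:theta-size}
\end{gather}

\begin{corollary}\label{cor:main}
The limit points of \(E(n)/A(n)\) fill the interval \([-1,1]\). In particular,
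\[
  \limsup_{n\to\infty}\frac{s_1(n)-\Xi n}{A(n)}=1,\qquad
  \liminf_{n\to\infty}\frac{s_1(n)-\Xi n}{A(n)}=-1,
\]
and \(E(n)=o(R_{\sqrt2}(n))\). For \(-1\leq c\leq1\), the set of \(n\) with
\(E(n)\leq cA(n)\) has logarithmic density \(\frac12+\frac1\pi\arcsin c\).
\end{corollary}

The proof of Theorem~\ref{thm:main} uses one recent deep result. Let \(\Theta\)
be the supremum of the real parts of the zeros of \(\zeta\).
OpenAI~\cite[Theorem~1.1]{OpenAI} proved that \(\zeta(w)\neq0\) for
\(\Re w>7/8\), that is,
\begin{equation}\label{eq:QRH}
  \Theta\leq7/8.
\end{equation}
Liu~\cite{Liu} gives a slight improvement with a Lean formalization, and
Ji~\cite{Ji} gives another proof that \(\Theta<1\). Any bound \(\Theta<1\)
suffices for Theorem~\ref{thm:main}. Alp\"oge has since announced a proof,
developed with Claude, that \(\Theta=1/2\) (see~\cite{LiuRH}); we do not use it.

We deduce Theorem~\ref{thm:main} from a more precise statement. Let \(\omega\)
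be Buchstab's function, the continuous function on \([1,\infty)\) with
\(u\omega(u)=1\) for \(u\leq2\) and \((u\omega(u))'=\omega(u-1)\) for \(u>2\).
Let \(\gamma\) be Euler's constant.

\begin{theorem}\label{thm:integral}
For every fixed \(\alpha\) with \(0<\alpha<\sqrt{4-2\Theta}\), and in particular
for \(0<\alpha<3/2\),
\[
  s_1(n)=\Xi n+\frac1{\log n}\int_2^\infty
  \bigl(\omega(u-1)-\e^{-\gamma}\bigr)n^{1-1/u}\dd u+O\bigl(R_\alpha(n)\bigr).
\]
\end{theorem}

The integral therefore accounts for the whole obstruction at \(\sqrt2\). If
\(\Theta=1/2\), every \(\alpha<\sqrt3\) is allowed. We do not determine whether
this range of \(\alpha\) is optimal.

Our last theorem is independent of \eqref{eq:QRH} and uses no zero-free region
beyond that of Vinogradov and Korobov. Put
\(\Delta(n):=\sqrt{\log n}/(\log\log n)^{3/2}\).

\begin{theorem}\label{thm:classical}
There is a constant \(C>0\) such that \(|E(n)|\leq A(n)\e^{C\Delta(n)}\) for all
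large \(n\), while each of the inequalities
\(\pm E(n)\geq A(n)\e^{-C\Delta(n)}\) holds for infinitely many \(n\).
\end{theorem}

By \eqref{eq:A-size}, this already gives \(E(n)=o(R_{\sqrt2}(n))\). It also
shows that the terms \(\log\log\log n\) and \(-2-\log2\) in the exponent are
sharp.

Theorem~\ref{thm:integral} is an oscillating counterpart of the formula of
Erd\H os, Ivi\'c and Pomerance~\cite{EIP},
\[
  \sum_{m\leq x}\frac1{P^+(m)}\sim x\int_2^x
  \varrho\Bigl(\frac{\log x}{\log y}\Bigr)\frac{\dd y}{y^2},
\]
in which \(P^+(m)\) is the largest prime factor of \(m\) and \(\varrho\) is
Dickman's function. The comparison of a sifted Euler product with a Laplace
transform, which we use in Section~\ref{sec:rough}, is a standard tool for
smooth and rough numbers. See Saias~\cite{Saias},
Tenenbaum~\cite[Chapters~III.5--III.6]{Tenenbaum} and
Gorodetsky~\cite{Gorodetsky}.

Conjugate saddle points were used to describe the oscillations of
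\(\omega(u)-\e^{-\gamma}\) by Hildebrand~\cite{Hildebrand} and by Hildebrand and
Tenenbaum~\cite{HT}; see also Weingartner~\cite{Weingartner}. Friedlander,
Granville, Hildebrand and Maier~\cite{FGHM} used them for the count of rough
numbers with a fixed sifting parameter. In our problem the sifting parameter is
summed over, and the sum cancels heavily. The authors of~\cite{BGJK} avoid this
difficulty by studying high derivatives of a Dirichlet series. We evaluate the
sum directly, and use their method only for the lower bound in
Theorem~\ref{thm:classical}.

\subsection{Overview}

Put \(T=\log n\) and \(W=\omega-\e^{-\gamma}\). The number \(s_1(n)\) is a sum
over \(p\) of the number \(N_p\) of integers in \((n/(p+1),n/p]\) with no prime
factor below \(p\). For the primes that matter, we show in
Section~\ref{sec:rough} that
\[
  N_p\approx\frac{nV(p)}{p(p+1)}+\frac{n}{p^2\log p}\,
  W\Bigl(\frac T{\log p}-1\Bigr).
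\]
The error is smaller than the natural bound for the second term by a fixed power
of \(p\). A strong saving is needed here. The sum of the second terms is smaller
than its trivial bound by a factor \(\e^{-c\Delta(n)}\), which is far more than
the Vinogradov--Korobov region can detect. This is why we need \(\Theta<1\).

The prime number theorem then replaces the sum over \(p\) by \(nJ(T)/T\), where
\[
  J(T):=\int_2^\infty W(u-1)\e^{-T/u}\dd u.
\]
The Laplace transform of \(\e^{-T/u}\) is a Bessel function. Hence \(J(T)\) is,
up to a negligible error, a single contour integral, with saddle points \(\xi\)
and \(\overline\xi\). We evaluate it in Section~\ref{sec:saddle}.
Theorem~\ref{thm:classical} is proved in Section~\ref{sec:classical}.

\section{An Exact Formula and Buchstab's Function}\label{sec:exact}

Let \(P^-(m)\) be the least prime factor of \(m\), with \(P^-(1)=\infty\), and
put
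\[
  N_p:=\#\Bigl\{\ell\in\mathbb Z:\frac n{p+1}<\ell\leq\frac np,\
  P^-(\ell)\geq p\Bigr\}.
\]
The first lemma is a form of \cite[Eq.~(4)]{BV} and \cite[Lemma~7.3]{BGJK}.

\begin{lemma}\label{lem:exact}
We have \(s_1(n)=\sum_pN_p\). Moreover, \(\sum_{p>Y}N_p\ll n/Y+\sqrt n\) for
\(Y\geq2\).
\end{lemma}

\begin{proof}
Let \(0\leq r<n\) and \(m=n-r\). Then \(r\in S_1(n)\) exactly when \(m\) has a
divisor \(k\) with \(r<k\leq n/2\). Such a \(k\) is a proper divisor, since
\(m=k\lfloor n/k\rfloor\geq2k\). Conversely, every proper divisor of \(m\) is at
most \(n/2\). The condition is thus that \(m\geq2\) and \(m/P^-(m)>n-m\).
Writing \(m=p\ell\) with \(p=P^-(m)\) gives the identity.

If \(p>\sqrt n\), an integer counted by \(N_p\) is less than \(p\), so it equals
\(1\), and then \(p=n\). For the other primes use \(N_p\leq n/p^2+1\).
\end{proof}

Extend \(\omega\) by zero to \(u<1\), and put \(W(u):=\omega(u)-\e^{-\gamma}\)
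for all real \(u\). Define
\[
  \Ein(s):=\int_0^1\frac{1-\e^{-sx}}x\dd x,\qquad I(r):=-\Ein(-r),\qquad
  g(s):=\frac{\e^{-\gamma+\Ein(s)}}s.
\]
Then \(g\) has no zeros, its only singularity is a simple pole at \(0\), and
\(g'(s)/g(s)=-\e^{-s}/s\). For \(s\notin(-\infty,0]\),
\begin{equation}\label{eq:E1}
  g(s)=\e^{E_1(s)},\qquad
  |E_1(s)|\leq\frac{\e^{-\Re s}}{\operatorname{dist}(s,(-\infty,0])}.
\end{equation}
We use the following classical facts
\cite[Chapters~III.5--III.6]{Tenenbaum}: \(W(u)\to0\) as \(u\to\infty\),
\(|\omega'(u)|\leq\varrho(u)\) for \(u>1\), \(u\neq2\), and
\begin{equation}\label{eq:laplace}
  \int_0^\infty\omega(u)\e^{-su}\dd u=g(s)-1\quad(\Re s>0),\qquad
  \int_0^\infty\varrho(u)\e^{ru}\dd u=\e^{\gamma+I(r)}.
\end{equation}

\begin{lemma}\label{lem:gW}
Let \(r\geq1\). Uniformly for \(u>2\) and real \(v\),
\begin{gather}
  |W(u)|+|W'(u)|\ll\e^{I(r)-r(u-1)},\label{eq:W-bound}\\
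  \log|g(-r-iv)|=-\int_0^1\frac{\e^{rx}-1}x\cos(vx)\dd x
  +\log\frac{1+|v|}{|r+iv|}+O(1).\label{eq:g-formula}
\end{gather}
In particular, \(g(-r-iv)\ll\e^{I(r)}\).
\end{lemma}

\begin{proof}
For \(u\geq1\) we have
\(|W(u)|\leq\int_u^\infty\varrho(x)\dd x\leq\e^{\gamma+I(r)-ru}\) by
\eqref{eq:laplace}. Since \(uW'(u)=W(u-1)-W(u)\) for \(u>2\), this gives
\eqref{eq:W-bound}. For \eqref{eq:g-formula}, write
\[
  \Re\Ein(-r-iv)=-\int_0^1\frac{\e^{rx}-1}x\cos(vx)\dd x
  +\int_0^1\frac{1-\cos(vx)}x\dd x,
\]
and note that the last integral is \(\log(1+|v|)+O(1)\).
\end{proof}

\section{Reduction to Two Propositions}\label{sec:reduction}

From now on \(T\) is large, and \(T=\log n\) whenever \(n\) appears. Write
\[
  \xi=a+ib,\qquad U:=\sqrt{T/a},\qquad
  \phi(z):=E_1(-z)-2\sqrt{Tz}\quad(\Re z>0,\ \Im z>0).
\]
By \eqref{eq:xi}, we have \(2a=\log T+\log|\xi|\) and
\(b=\pi+\frac12\arg\xi\). Hence
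\begin{equation}\label{eq:ab}
  a\sim\tfrac12\log T,\quad b=\pi+O(1/a),\quad
  \frac{\e^a}a=U\bigl(1+O(a^{-2})\bigr),\quad I(a)=U+O(U/a).
\end{equation}
In particular, \(\e^a\leq T\) and \(U/a\asymp\Delta(n)\). Also
\(\e^\xi=-\sqrt{T\xi}\) and \(\phi'(z)=-\e^z/z-\sqrt{T/z}\), so
\begin{equation}\label{eq:B}
  \phi'(\xi)=0,\qquad
  B:=\phi''(\xi)=\sqrt{\frac T\xi}\Bigl(1-\frac1{2\xi}\Bigr)
  =U\bigl(1+O(1/a)\bigr).
\end{equation}
For bounded real \(v\), Taylor's formula gives
\begin{equation}\label{eq:sqrt}
  2\Re\sqrt{T(a+iv)}=2aU+\frac{v^2U}{4a}+O(U/a^3).
\end{equation}

\begin{lemma}\label{lem:saddle}
We have
\begin{align}
  \log|g(-\xi)|&=I(a)+O(U/a^2),\label{eq:g-xi}\\
  \log(A(n)/n)&=I(a)-2\sqrt{aT}+O(U/a),\label{eq:logA}\\
  \Im\lambda'(T)&\sim\pi/\sqrt{2T\log T}.\label{eq:phase}
\end{align}
Consequently, \eqref{eq:A-size} and \eqref{eq:theta-size} hold.
\end{lemma}

\begin{proof}
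For \(0\leq x\leq1\) we have \(0\leq1+\cos(bx)\ll(1-x)^2+a^{-2}\). Therefore
\[
  \int_0^1\frac{\e^{ax}-1}x\bigl(1+\cos(bx)\bigr)\dd x\ll\frac{\e^a}{a^3}
  \ll\frac U{a^2},
\]
and \eqref{eq:g-xi} follows from \eqref{eq:g-formula}. Since
\(\log(A(n)/n)=\Re\phi(\xi)+O(\log T)\), combining \eqref{eq:g-xi} with
\eqref{eq:sqrt} gives \eqref{eq:logA}. By \eqref{eq:ab}, the right-hand side of
\eqref{eq:logA} equals \(-\sqrt{2T(2a-2+O(1/a))}\). As
\(2a=\log T+\log\log T-\log2+o(1)\), we obtain \eqref{eq:A-size}.

Differentiating \eqref{eq:xi} shows that \(\xi'(T)\ll1/T\). Since
\(\phi'(\xi)=0\), it follows that \(\lambda'(T)=\sqrt{\xi/T}+O(1/T)\). The
imaginary part is asymptotic to \(b/(2\sqrt{aT})\). This proves
\eqref{eq:phase}, and integration gives \eqref{eq:theta-size}.
\end{proof}

Put
\[
  Y_1:=\exp(T^{9/20}),\qquad Y_2:=\exp\bigl(2\sqrt{T\log T}\bigr),\qquad
  H:=\exp(T^{3/5}).
\]
Call \(\delta\) \emph{admissible} if \(T^{-41/100}\leq\delta\leq1/2\) and
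\(\zeta\) has no zero with \(\Re w>1-\delta\) and \(|\Im w|\leq4H\). The
Vinogradov--Korobov theorem \cite[Chapter~8]{IK} excludes zeros of this height
from \(\Re w>1-c(\log H)^{-2/3}(\log\log H)^{-1/3}\). Thus
\(\delta=T^{-41/100}\) is admissible for large \(T\). By \eqref{eq:QRH}, so is
\(\delta=1-\Theta\).

The two propositions below are proved in Sections~\ref{sec:rough}
and~\ref{sec:saddle}. Neither proof uses \eqref{eq:QRH}.

\begin{proposition}\label{prop:sum}
Uniformly for admissible \(\delta\),
\[
  \frac{E(n)}n=\sum_{Y_1<p\leq Y_2}\frac{W(T/\log p-1)}{p^2\log p}
  +O\Bigl(T^{15}\e^{I(a)-2\sqrt{(1+\delta)aT}}+\frac1{Y_2}\Bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:J}
As \(T\to\infty\),
\[
  J(T)=-\sqrt{2T}\,\e^{-\Re\lambda(T)}\bigl(\cos\Im\lambda(T)+O(1/U)\bigr).
\]
\end{proposition}

We will use several times the following case of the arithmetic--geometric mean
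inequality:
\begin{equation}\label{eq:AMGM}
  y^{-1-\delta}\e^{-aT/\log y}\leq\e^{-2\sqrt{(1+\delta)aT}}
  \qquad(y>1,\ \delta\geq0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:integral}, assuming
Proposition~\ref{prop:sum}]
Take \(\delta=1-\Theta\). Then \(\vartheta(y):=\sum_{p\leq y}\log p\) equals
\(y+O(y^{1-\delta}\log^2y)\); see \cite[Theorem~30]{Ingham}. The sum in
Proposition~\ref{prop:sum} is \(\int_{Y_1}^{Y_2}f\dd\vartheta\), where
\[
  f(y):=\frac{W(T/\log y-1)}{(y\log y)^2}.
\]
By \eqref{eq:W-bound} with \(r=a\), we have
\(|f(y)|+y|f'(y)|\ll T^3y^{-2}\e^{I(a)-aT/\log y}\) on \([Y_1,Y_2]\). Partial
summation and \eqref{eq:AMGM} now give
\[
  \int_{Y_1}^{Y_2}f\dd\vartheta=\int_{Y_1}^{Y_2}f(y)\dd y
  +O\bigl(T^5\e^{I(a)-2\sqrt{(1+\delta)aT}}\bigr).
\]
The substitution \(u=T/\log y\) turns the last integral into
\[
  \frac1T\int_{T/\log Y_2}^{T^{11/20}}W(u-1)\e^{-T/u}\dd u
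  =\frac{J(T)}T+O\Bigl(\frac1{Y_2}\Bigr).
\]
Here we used \(W(u-1)\ll\e^{-u}\), together with \(\e^{-T/u}\leq1/Y_2\) for
\(u\leq T/\log Y_2\). Finally, \eqref{eq:ab} gives
\[
  2\sqrt{(1+\delta)aT}-I(a)\sim\sqrt{(4-2\Theta)T\log T},
\]
while \(n/Y_2=R_2(n)\) and \(\sqrt{4-2\Theta}<2\). Hence
\(E(n)=nJ(T)/T+O(R_\alpha(n))\), as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Propositions~\ref{prop:sum} and~\ref{prop:J}]
As \(\Theta<1\), we may fix \(\alpha\) with
\(\sqrt2<\alpha<\sqrt{4-2\Theta}\). Then \(R_\alpha(n)\ll A(n)/U\) by
\eqref{eq:A-size}. Theorem~\ref{thm:integral} and Proposition~\ref{prop:J} give
\(E(n)=-A(n)(\cos\theta(n)+O(1/U))\), and \(U\asymp\sqrt{T/\log T}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:phase}, \(\theta(n)\to\infty\) and \(\theta(n+1)-\theta(n)\to0\),
which determines the limit points. The endpoint bound follows from
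\eqref{eq:A-size}.

An interval on which \(\Im\lambda(T)\) increases by \(2\pi\) has length
\(o(T)\). By \eqref{eq:phase}, the derivative is constant on it up to a factor
\(1+o(1)\). Hence \(\Im\lambda(T)\) is uniformly distributed modulo \(2\pi\)
with respect to \(\mathrm dT\). Since \(\log(n+1)-\log n\sim1/n\), the same is
true of \(\theta(n)\) with respect to the weights \(1/n\). Therefore
\(-\cos\theta(n)\) has the arcsine distribution. That distribution is
continuous, so the error term in Theorem~\ref{thm:main} does not affect it.
\end{proof}

\section{Rough Numbers in Short Intervals}\label{sec:rough}

In this section \(\delta\) is admissible, \(Y_1\leq y\leq Y_2\) and
\(w=\sigma+i\tau\). Put
\[
  L:=\log y,\qquad\sigma_1:=1-\frac{5\log T}L,\qquad
  F_y(w):=\zeta(w)\prod_{q<y}(1-q^{-w}).
\]
For large \(T\) we have \(1-\sigma_1\leq\delta/4\) and
\(y^{-\delta}\leq\exp(-T^{1/25})\). We need the truncated Perron formula and the
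estimate
\begin{equation}\label{eq:logder}
  \frac{\zeta'}\zeta(s)=-\frac1{s-1}+\sum_{|\Im(\rho-s)|\leq1}\frac1{s-\rho}
  +O\bigl(\log(|\Im s|+4)\bigr)\qquad(-1\leq\Re s\leq2),
\end{equation}
where the sum runs over \(O(\log(|\Im s|+4))\) zeros of \(\zeta\); see
\cite[Section~5.1 and Lemma~12.1]{MV}.

\begin{lemma}\label{lem:euler}
Uniformly for \(\sigma_1\leq\sigma\leq2\), \(|\tau|\leq H\) and \(w\neq1\),
\[
  F_y(w)=g\bigl((w-1)L\bigr)\bigl(1+O(T^8y^{-\delta})\bigr).
\]
\end{lemma}

\begin{proof}
Let \(\Lambda\) be the von Mangoldt function. If \(|m-y|\geq1\), then
\(|\log(y/m)|\gg1/y\). Perron's formula therefore gives
\[
  \sum_{m<y}\frac{\Lambda(m)}{m^w}=-\frac1{2\pi i}\int_{1-2iH}^{1+2iH}
  \frac{\zeta'}\zeta(w+s)\frac{y^s}s\dd s+O\Bigl(Ly^{-\sigma}+\frac{y^2}H\Bigr).
\]
Move the segment to \(\Re(w+s)=1-\delta+1/T\), where \(\Re s\leq-\delta/2\). The
only poles crossed are \(s=0\) and \(s=1-w\). On the three new sides, \(w+s\) is
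at distance at least \(1/T\) from the zeros and the pole of \(\zeta\). Hence
\((\zeta'/\zeta)(w+s)\ll T^2\) there, by \eqref{eq:logder} and the trivial bound
for \(\Re(w+s)\geq2\). The vertical side contributes
\(O(T^3y^{1-\delta-\sigma})\), and the horizontal sides contribute
\(O(T^2y/H)\). As \(y^{1-\sigma}\leq T^5\), we obtain
\[
  \frac{\zeta'}\zeta(w)+\sum_{m<y}\frac{\Lambda(m)}{m^w}
  =\frac{y^{1-w}}{1-w}+O(T^8y^{-\delta}).
\]
The left-hand side differs from \((F_y'/F_y)(w)\) by at most
\[
  \sum_{j\geq2}\ \sum_{q^j\geq y}\frac{\log q}{q^{j\sigma}}
  \ll y^{1/2-\sigma}\leq T^5y^{-\delta},
\]
by Chebyshev's estimate and partial summation. The main term on the right is the
logarithmic derivative of \(g((w-1)L)\).

The quotient \(G(w):=F_y(w)/g((w-1)L)\) is holomorphic and nonzero on the whole
rectangle, including at \(w=1\), and we have shown that
\(G'/G\ll T^8y^{-\delta}\). On \(\sigma=2\) we have \(G=1+O(1/y)\), by
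\eqref{eq:E1} and the Dirichlet series of \(F_y\). Integrating horizontally from
that line proves the lemma.
\end{proof}

The interval defining \(N_p\) has relative length \(1/p\). Integrating the error
in Lemma~\ref{lem:euler} along a single vertical line would thus lose a factor
of about \(p\). We avoid this by moving the contour further left once
\(|\tau|\geq T^5\).

\begin{lemma}\label{lem:Np}
Let \(Y_1<p\leq Y_2\), \(L=\log p\) and \(u=T/L\). Then
\[
  N_p=\frac{nV(p)}{p(p+1)}+\frac{nW(u-1)}{p^2L}+O(\mathcal R),\qquad
  \mathcal R:=\frac{nT^{14}}{p^{2+\delta}}\,\e^{I(a)-au}.
\]
\end{lemma}

\begin{proof}
Take \(y=p\), and put \(x_1:=n/(p+1)\), \(x_2:=n/p=p^{u-1}\) and
\[
  \widetilde N_p:=\frac1L\int_{x_1}^{x_2}\omega\Bigl(\frac{\log x}L\Bigr)\dd x,
  \qquad\kappa(w):=\frac{x_2^w-x_1^w}w.
\]
For \(\sigma>1\), the Euler product and \eqref{eq:laplace} give
\[
  \sum_{\substack{\ell>1\\P^-(\ell)\geq p}}\ell^{-w}=F_p(w)-1,\qquad
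  \frac1L\int_1^\infty\omega\Bigl(\frac{\log x}L\Bigr)x^{-w}\dd x
  =g\bigl((w-1)L\bigr)-1.
\]
The coefficients and the density are bounded. With \(c:=1+1/T\), Perron's
formula applied to both expressions yields
\[
  N_p-\widetilde N_p=\frac1{2\pi i}\int_{c-iH}^{c+iH}
  \bigl\{F_p(w)-g((w-1)L)\bigr\}\kappa(w)\dd w+O\Bigl(\frac{nT}H\Bigr).
\]
Since \(3L+au\leq T^{3/5}\), we have \(nT/H\ll\mathcal R\).

Put \(\sigma_0:=1-a/L\geq\sigma_1\). Replace the segment by the polygonal path
that is symmetric about the real axis and whose upper half has the vertices
\[
  \sigma_0,\quad\sigma_0+iT^5,\quad\sigma_1+iT^5,\quad\sigma_1+iH,\quad c+iH.
\]
The pole at \(w=1\) contributes \((x_2-x_1)(V(p)-\e^{-\gamma}/L)\). On the new
path,
\[
  \kappa(w)\ll x_2^\sigma\min(1/p,1/|\tau|),\qquad
  F_p(w)-g((w-1)L)\ll T^8p^{-\delta}|g((w-1)L)|.
\]
On the vertical segment through \(\sigma_0\) we have \(g((w-1)L)\ll\e^{I(a)}\)
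by Lemma~\ref{lem:gW}. Elsewhere \(|\tau|\geq T^5\geq p^{1-\sigma}\), so
\(g((w-1)L)\ll1\) by \eqref{eq:E1}.

The three segments with \(|\tau|\leq T^5\) have total length \(O(T^5)\) and lie
in \(\sigma\leq\sigma_0\). They contribute
\[
  \ll T^{13}p^{-\delta}\e^{I(a)}\frac n{p^2}\,\e^{-a(u-1)}\leq\mathcal R.
\]
The two vertical segments on \(\sigma=\sigma_1\) contribute
\[
  \ll T^8p^{-\delta}\,\frac np\,T^{-5(u-1)}\log H
  \leq\frac{nT^{14}}{p^{1+\delta}}\,T^{-5u}\leq\mathcal R.
\]
For the last step, note that \(L^2\leq4T\log T\) means \(p\leq T^{4u}\), and
that \(\e^{au}\leq T^u\). The segments with \(|\tau|=H\) contribute
\(O(n/H)\). Therefore
\[
  N_p=(x_2-x_1)V(p)+\frac1L\int_{x_1}^{x_2}W\Bigl(\frac{\log x}L\Bigr)\dd x
  +O(\mathcal R).
\]
Here \(x_2-x_1=n/(p(p+1))\) and \((\log x)/L=u-1+O(1/p)\). By
\eqref{eq:W-bound} and the mean value theorem, the second term is
\(nW(u-1)/(p^2L)+O(nT^3p^{-3}\e^{I(a)-au})\). This completes the proof.
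\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
For \(p\leq Y_1\) we use the fundamental lemma of sieve theory
\cite[Lemma~6.3]{IK}. It shows that, for \(s\geq1\), an interval of length \(X\)
contains \(XV(p)(1+O(\e^{-s}))+O(p^s)\) integers with no prime factor below
\(p\). Choose \(p^s=\sqrt n\), so that \(s\geq T^{11/20}/2\). Then
\[
  \sum_{p\leq Y_1}\Bigl|N_p-\frac{nV(p)}{p(p+1)}\Bigr|
  \ll n\exp(-T^{11/20}/2)+Y_1\sqrt n\ll\frac n{Y_2}.
\]
By Lemma~\ref{lem:exact}, the primes \(p>Y_2\) contribute \(O(n/Y_2)\) to
\(s_1(n)\). Their contribution to \(\Xi n\) obeys the same bound. For the
remaining primes apply Lemma~\ref{lem:Np}, and sum the errors using
\eqref{eq:AMGM} and \(\sum_{p\leq Y_2}1/p\leq T\).
\end{proof}

\section{Saddle-Point Analysis of the Buchstab Integral}\label{sec:saddle}

We first write \(J(T)\) as a contour integral. Put
\(Q(z):=\sqrt\pi\,T^{1/4}z^{-3/4}\e^z\).

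\begin{lemma}\label{lem:contour}
With \(z=a+iv\), and with an \(O(1/U)\) term that is uniform in \(v\),
\[
  J(T)=\frac1\pi\Re\int_0^\infty Q(z)\e^{\phi(z)}\bigl(1+O(1/U)\bigr)\dd v
  +O(\e^{-T/2}).
\]
\end{lemma}

\begin{proof}
For \(\Re z=a\), the integral representation and the asymptotic formula for the
Bessel function \(K_1\) \cite[9.6.24 and 9.7.2]{AS} give
\begin{equation}\label{eq:bessel}
\begin{split}
  K(z):=\int_0^\infty\e^{-T/u-zu}\dd u
  &=2\sqrt{T/z}\,K_1\bigl(2\sqrt{Tz}\bigr)\\
  &=\sqrt\pi\,T^{1/4}z^{-3/4}\e^{-2\sqrt{Tz}}\bigl(1+O(|Tz|^{-1/2})\bigr).
\end{split}
\end{equation}
In particular, \(K\) is integrable on this line. By Fourier inversion,
\(\frac1{2\pi i}\int_{(a)}K(z)\e^{zu}\dd z\) equals \(\e^{-T/u}\) for \(u>0\)
and vanishes for \(u\leq0\).

By \eqref{eq:W-bound}, the transform \(\int_0^\infty W(u)\e^{-su}\dd u\) is
entire. By \eqref{eq:laplace} and analytic continuation, it equals
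\(g(s)-1-\e^{-\gamma}/s\) for all \(s\neq0\). Since \(W=-\e^{-\gamma}\) on the
negative axis, it follows that
\[
  \int_{-\infty}^\infty W(u-1)\e^{zu}\dd u=\e^z\bigl(g(-z)-1\bigr)
  \qquad(\Re z>0),
\]
with absolute convergence. Fubini's theorem now gives
\[
  \int_0^\infty W(u-1)\e^{-T/u}\dd u
  =\frac1{2\pi i}\int_{(a)}K(z)\e^zg(-z)\dd z-\e^{-T}.
\]
The left-hand side is \(J(T)+O(\e^{-T/2})\). The two halves of the line make
conjugate contributions, so the lemma follows from \eqref{eq:bessel} and
\eqref{eq:E1}.
\end{proof}

The next lemma shows that only a neighborhood of \(\xi\) matters.

\begin{lemma}\label{lem:separation}
For fixed \(0<\eta\leq1/2\) and large \(T\),
\[
  \int_{v>0,\ |v-b|\geq\eta}\e^{\Re\phi(a+iv)}\dd v
  \ll\exp\{\Re\phi(\xi)-T^{1/3}\}.
\]
\end{lemma}

\begin{proof}
Write \(d(v):=\Re\phi(a+iv)-\Re\phi(\xi)\). First let \(0<v\leq b-\eta\).
Inserting \(\cos(vx)=\cos v+O(1-x)\) into \eqref{eq:g-formula} gives
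\[
  \log|g(-a-iv)|=-U\cos v+O(U/a).
\]
Together with \eqref{eq:g-xi}, \eqref{eq:ab} and \eqref{eq:sqrt}, this shows
that \(d(v)=-(1+\cos v)U+O(U/a)\). As \(v\leq\pi-\eta/2\), we obtain
\(d(v)\leq-c_\eta U\) for some \(c_\eta>0\).

Now let \(v\geq b+\eta\), and put
\[
  \psi(v):=\Re\sqrt{a+iv}=\sqrt{\tfrac12(|a+iv|+a)},
\]
which increases with \(v\). The bound \(g(-a-iv)\ll\e^{I(a)}\) and
\eqref{eq:g-xi} give
\[
  d(v)\leq-2\sqrt T\bigl(\psi(v)-\psi(b)\bigr)+O(U/a^2).
\]
By \eqref{eq:sqrt}, we have \(2\sqrt T(\psi(b+\eta)-\psi(b))\geq\eta U/a\).
Hence \(d(v)\leq-\eta U/(2a)\) throughout this range. If \(v\geq32a\), then
\(\psi(v)\geq\sqrt{v/2}\) and \(\psi(b)\leq2\sqrt a\leq\sqrt{v/8}\), so that
\(d(v)\leq-\sqrt{Tv/2}+O(U/a^2)\). Since \(U/a\asymp T^{1/2}(\log T)^{-3/2}\),
integrating these three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
On the disk \(|z-\xi|\leq2\) we have \(\phi'(z)\ll U\). By Cauchy's estimates
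and \eqref{eq:B}, for \(|v|\leq1/2\),
\[
  \phi(\xi+iv)=\phi(\xi)-\tfrac12Bv^2+R(v),\qquad
  R(v)=c_3v^3+O(Uv^4),\qquad c_3\ll U.
\]
Fix \(0<\eta\leq1/2\) so small that \(|R(v)|\leq Uv^2/8\) for \(|v|\leq\eta\).
For large \(T\) we have \(\Re B\geq3U/4\). Also
\(Q(\xi+iv)=Q(\xi)(1+c_1v+O(v^2))\) with \(c_1\ll1\), and
\(\e^R=1+R+O(|R|^2\e^{|R|})\). Thus, at \(z=\xi+iv\) with \(|v|\leq\eta\), the
integrand in Lemma~\ref{lem:contour} is \(Q(\xi)\e^{\phi(\xi)}\) times
\[
  \e^{-Bv^2/2}(1+c_1v+c_3v^3)
  +O\Bigl(\e^{-Uv^2/4}\bigl(U^{-1}+v^2+Uv^4+U^2v^6\bigr)\Bigr).
\]
The odd terms integrate to zero over \([-\eta,\eta]\), and the rest integrates
to \(\sqrt{2\pi/B}\,(1+O(1/U))\).

On the line \(\Re z=a\) we have \(|Q(z)|\leq|Q(a)|\ll|Q(\xi)|\). By
Lemma~\ref{lem:separation}, the remainder of the line is therefore absorbed by
the error term. So is \(O(\e^{-T/2})\), because
\(\Re\phi(\xi)=O(\sqrt{T\log T})\). Finally, \(\e^\xi=-\sqrt{T\xi}\) and
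\eqref{eq:B} give
\[
  \frac1\pi Q(\xi)\e^{\phi(\xi)}\sqrt{\frac{2\pi}B}
  =-\sqrt{2T}\Bigl(1-\frac1{2\xi}\Bigr)^{-1/2}\e^{\phi(\xi)}
  =-\sqrt{2T}\,\e^{-\lambda(T)}.
\]
Taking real parts proves the proposition.
\end{proof}

\section{Bounds from the Classical Zero-Free Region}\label{sec:classical}

We now prove Theorem~\ref{thm:classical}, without using \eqref{eq:QRH}.

\begin{proof}[Proof of the upper bound]
Apply Proposition~\ref{prop:sum} with \(\delta=T^{-41/100}\). Estimate the sum
term by term, using \eqref{eq:W-bound} with \(r=a\) and \eqref{eq:AMGM} with
exponent \(-1\). This gives
\[
  E(n)\ll nT^{15}\e^{I(a)-2\sqrt{aT}}+n/Y_2.
\]
By \eqref{eq:logA} and \eqref{eq:A-size}, the right-hand side is at most
\(A(n)\e^{O(\Delta(n))}\).
\end{proof}

For the lower bound we follow the moment argument of~\cite{BGJK}, keeping more
terms. Put \(h(t):=\e^{-t}E(\lfloor\e^t\rfloor)\). The hypothesis of
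\cite[Section~4]{BGJK} is satisfied, since \(E(n)\ll R_1(n)\). That paper
provides real polynomials \(\mathcal K_k\) and constants \(A_0,C_0>0\) such that
the numbers
\[
  M_k:=(-1)^{k-1}\int_0^\infty h(t)\mathcal K_k(t)\dd t
\]
have the following properties.
\begin{enumerate}
\item[(i)] For \(t\geq A_0k\) we have
\(0\leq(-1)^{k-1}\mathcal K_k(t)\leq C_0kt^{k-1}\). The range \(t\leq A_0k\)
contributes at most \(\exp\{k\log k+O(k)\}\) to \(|M_k|\). These are Lemma~4.3
and the first estimate in the proof of Proposition~3.2 there.
\item[(ii)] For each choice of sign there are infinitely many \(k\) with
\[
  \pm M_k\geq\Bigl(\frac{k^2}{\e^2\log k}\Bigr)^k
  \exp\Bigl\{\frac k{\log k}-O\Bigl(\frac k{(\log k)^2}\Bigr)\Bigr\}.
\]
This follows from Lemmas~4.2 and~5.7 and Propositions~5.6 and~6.7 there,
together with Stirling's formula.
\end{enumerate}

\begin{proof}[Proof of the lower bound]
Suppose that \(E(n)<A(n)\e^{-C\Delta(n)}\) for all large \(n\), where \(C\) is a
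large constant. The function \(r\mapsto I(r)-2\sqrt{rT}\) is convex for \(r>0\).
By \eqref{eq:ab}, its derivative at \(r=a\) is \((\e^a-1)/a-U=O(U/a^2)\). Hence
\[
  I(a)-2\sqrt{aT}\leq I(r)-2\sqrt{rT}+O(U/a)\qquad(0<r\leq2\log T).
\]
Combine this with \eqref{eq:logA} and \(\log\lfloor\e^t\rfloor=t+O(\e^{-t})\).
If \(C\) is large enough, then for large \(k\), for \(r=\log k\) and for
\(t\geq A_0k\), we obtain
\[
  h(t)\leq\exp\Bigl\{I(r)-2\sqrt{rt}-\frac{C\sqrt t}{2(\log t)^{3/2}}\Bigr\}.
\]
For \(t\leq k^3\) we have \((\log t)^{3/2}\leq6r^{3/2}\), so the exponent is at
most \(I(r)-2\sqrt{rt}\,(1+C/(24r^2))\). Since
\(\int_0^\infty t^{k-1}\e^{-c\sqrt t}\dd t=2\Gamma(2k)c^{-2k}\), it follows that
\[
  \int_{A_0k}^{k^3}\max\{h(t),0\}\,t^{k-1}\dd t
  \leq\frac{2\Gamma(2k)\e^{I(r)}}{(4r)^k}\Bigl(1+\frac C{24r^2}\Bigr)^{-2k}.
\]
The range \(t>k^3\) contributes \(O(1)\), because \(|h(t)|\ll\e^{-\sqrt t}\).
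Now use (i), Stirling's formula and \(I(r)=k/r+O(k/r^2)\). For all large \(k\),
\[
  M_k\leq\Bigl(\frac{k^2}{\e^2\log k}\Bigr)^k
  \exp\Bigl\{\frac k{\log k}-\Bigl(\frac C{13}-O(1)\Bigr)\frac k{(\log k)^2}\Bigr\},
\]
with an implied constant independent of \(C\). For large \(C\) this contradicts
(ii). The same argument applied to \(-E\) and \(-M_k\) gives the other sign.
\end{proof}

\end{document}
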